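\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
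\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Refined tropical multiplicities via pencils and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise, Payne and Schroeter conjectured that the Block--G\"ottsche multiplicity of a plane tropical curve can be read off from motivic volumes of relative Hilbert schemes. They proved this for at most one node, which covers linear series of genus 1, and for any number of nodes at $y=1$. We give a short proof of both results that uses neither tropical compactifications nor the cohomology of Berkovich spaces.
\end{abstract}

\maketitle

\section{Introduction}

Nodal curves on a toric surface can be counted by means of Euler characteristics of relative Hilbert schemes, or by means of tropical curves. Each count has a refinement in a variable $y$, due to G\"ottsche and Shende \cite{GS} in the first case and to Block and G\"ottsche \cite{BG} in the second. Nicaise, Payne and Schroeter \cite{NPS} proposed to compare the two refinements one tropical curve at a time, and carried out the comparison in two situations. This note gives a shorter and more elementary proof of their results.

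\subsection{The theorems of Nicaise, Payne and Schroeter}

Let $K=\CC\{\!\{t\}\!\}$ be the field of Puiseux series, with valuation ring $R$. Let $\Delta\subset\RR^2$ be a lattice polygon having $n+1$ lattice points, $g$ of them interior. It defines a polarized toric surface $(Y(\Delta),L(\Delta))$ over $K$, with dense torus $T$. Fix $0\leq\delta\leq g$ and a set $S\subset T(K)$ of $n-\delta$ points with $\trop(S)$ in general position (see \S\ref{ss:general}). Write $|L|$ for the linear series of curves in $|L(\Delta)|$ through $S$, and $\cC\to|L|$ for its universal curve. Let $U\subset|L|$ be the open set of integral curves contained in the smooth locus of $Y(\Delta)$.

Throughout, $\Gamma$ is a tropical curve of degree $\Delta$ and genus $g-\delta$ through $\trop(S)$. For a trivalent vertex $v$ of $\Gamma$, let $m(v)$ be twice the area of the dual triangle. The ordinary and the refined multiplicity of $\Gamma$ are
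\[
n(\Gamma)=\prod_v m(v)\qquad\text{and}\qquad
N(\Gamma)=\prod_v\frac{y^{m(v)/2}-y^{-m(v)/2}}{y^{1/2}-y^{-1/2}}.
\]
The curves in $|L|$ with tropicalization $\Gamma$ form a semialgebraic set $|L|_\Gamma$, which lies in $U$ by Lemma~\ref{lem:integral}. Its preimages in the universal curve, the relative Hilbert scheme of $i$ points and the relative compactified Jacobian are denoted by $\cC_\Gamma$, $\Hilb^i(\cC_\Gamma)$ and $\cJ(\cC_\Gamma)$. The Hrushovski--Kazhdan motivic volume gives these sets a $\chi_{-y}$-genus and an Euler characteristic $\eu$. Polynomials $N_r(\cC_\Gamma)\in\ZZ[y]$ are defined by
\begin{equation}\label{eq:defN}
\sum_{i\geq0}\chi_{-y}(\Hilb^i(\cC_\Gamma))\,q^i=\sum_{r\geq0}N_r(\cC_\Gamma)\,q^r\bigl((1-q)(1-qy)\bigr)^{g-r-1}.
\end{equation}
It is conjectured in \cite{NPS} that $N(\Gamma)=y^{-\delta}N_\delta(\cC_\Gamma)$, and that $N(\Gamma)=y^{-g}\chi_{-y}(\cJ(\cC_\Gamma))$ when $\delta=g$. The main results of that paper, Theorems 4.6, 5.1 and 6.1 in the numbering of the arXiv version, are as follows.

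\begin{thm}\label{thm:euler}
For every $\delta$, the value of $N_\delta(\cC_\Gamma)$ at $y=1$ is $n(\Gamma)$. If $\delta=g$, then also $\eu(\cJ(\cC_\Gamma))=n(\Gamma)$. With $U$ in place of $|L|_\Gamma$, the same expressions give the toric Severi degree, that is, the number of $\delta$-nodal curves in $U$.
\end{thm}

\begin{thm}\label{thm:refined}
If $\delta\leq1$, and in particular if $g=1$, then $N(\Gamma)=y^{-\delta}N_\delta(\cC_\Gamma)$. If $g=\delta=1$, then
$N(\Gamma)=y^{-1}\chi_{-y}(\cC_\Gamma)=y^{-1}\chi_{-y}(\cJ(\cC_\Gamma))$.
\end{thm}

\subsection{The proofs and their relation to earlier work}

The difficulty in Theorem~\ref{thm:euler} is to show that the Euler characteristic of a family over a semialgebraic base can be computed fiber by fiber. In \cite[\S3.9]{NPS} this is obtained by comparing the volume with the \'etale cohomology of Berkovich spaces and adapting a theorem of Deligne, with the help of results of Berkovich, Martin and Hrushovski--Loeser. We reduce instead to finite \'etale covers, and treat these by one local computation on a normal crossings model. For the trivial cover this computation gives A'Campo's formula \cite{AC}. It is modeled on the usual calculation of motivic nearby fibers \cite{DL}, \cite[\S3.7]{NPS}, \cite[\S2.6]{NP}; see also \cite{Sm} for a formula of the same kind on log regular models.

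The proof of Theorem~\ref{thm:refined} in \cite{NPS} develops a formula for the volumes of sch\"on varieties and then evaluates the initial degenerations of $\cC$, face by face, in four cases. We use the classical fact that the total space of a pencil is a blow-up of the surface, as in the introduction of \cite{KST}. Over the exceptional face of $\Gamma$, this replaces the universal curve by a piece of the torus. All remaining pieces are handled by Hensel's lemma in one variable. This determines $N_1(\cC_\Gamma)$ up to an integer multiple of $y$, and Theorem~\ref{thm:euler} supplies the integer. Thus, unlike \cite{NPS}, we use the classical correspondence theorem for both results. The argument gives an identity in the Grothendieck ring of varieties, and it allows singular initial degenerations, which do occur (Remark~\ref{rem:singular}).

The integrality lemma, the list of tropical curves with $\delta=1$, and the description of the point conditions by trees come from \cite[\S4.2 and \S5]{NPS}. We include proofs, so that no result of that paper is assumed.

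The following example shows the method in the smallest case. We write $\LL$ for the class of the affine line.

\begin{ex}
Let $\Delta$ have vertices $(1,0)$, $(0,1)$, $(-1,-1)$, and let $\delta=1$. Then $\Gamma$ has a single vertex, of multiplicity $3$. Up to rescaling and terms of positive valuation, $|L|_\Gamma$ consists of the curves
\[
x_1+x_2+(x_1x_2)^{-1}+\lambda=0,\qquad\lambda\in R.
\]
Each point of $(R^\times)^2$ lies on exactly one of them, so the vertex contributes $(\LL-1)^2$ to the volume of $\cC_\Gamma$. Over each of the three unbounded edges, each curve is an open disc, of volume $1$, so the edge contributes $\Vol(R)=\LL$. The total is $\LL^2+\LL+1$, and indeed $yN(\Gamma)=y^2+y+1$.
\end{ex}

\section{Tropical preliminaries}

\subsection{Points in general position}\label{ss:general}

General position enters through the following standard facts, on which \cite{NPS} also relies.

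\begin{enumerate}
\item[(G1)] Only finitely many tropical curves of degree $\Delta$ and genus $g-\delta$ pass through $\trop(S)$. Each is the image of a connected trivalent graph of first Betti number $g-\delta$, immersed with only transverse double points, and its unbounded edges have weight $1$. The points of $\trop(S)$ lie in the interiors of distinct edges, and the dual edges in the Newton subdivision form a forest. See \cite[\S4]{Mik} and \cite{GM}.
\item[(G2)] Every curve in $U$ has geometric genus at least $g-\delta$. Those of genus $g-\delta$ are finite in number and $\delta$-nodal \cite[Proposition~2.1]{Har}. Exactly $n(\Gamma)$ of them have tropicalization $\Gamma$; this is the correspondence theorem \cite{Mik,Shu,Tyo}.
\end{enumerate}
These statements hold as soon as $\trop(S)$ avoids finitely many hyperplanes in $(\RR^2)^{n-\delta}$. Any Zariski-generic condition on $S$ can be imposed in this way, because a proper subvariety of $T^{n-\delta}$ tropicalizes into a finite union of hyperplanes.

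Let $A=\Delta\cap\ZZ^2$, and let $\cP$ be the Newton subdivision dual to $\Gamma$. We call the edges of the forest in (G1) \emph{marked}. The two-dimensional cells of $\cP$ are triangles and parallelograms, and every lattice point on $\partial\Delta$ is a vertex of $\cP$. The first Betti number of $\Gamma\subset\RR^2$ is the number of interior vertices of $\cP$, and separating the branches at a double point lowers it by one. Hence
\begin{equation}\label{eq:cogenus}
\delta=\#\{\text{parallelograms of }\cP\}+\#\{u\in A\mid u\text{ is not a vertex of }\cP\}.
\end{equation}

\subsection{Curves with tropicalization $\Gamma$}\label{ss:support}

Let $\phi$ be a convex function on $\Delta$, affine on the cells of $\cP$ and rational on $A$, such that $\Gamma$ is the corner locus of $v\mapsto\min_{u\in A}(\langle u,v\rangle+\phi(u))$. We write the equation of a curve in $|L(\Delta)|$ as
\[
f=\sum_{u\in A}a_ut^{\phi(u)}x^u,\qquad\min_u\val(a_u)=0,
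\]
and put $\supp(f)=\{u\in A\mid\val(a_u)=0\}$. Two facts are immediate from the duality between $\Gamma$ and $\cP$.
\begin{enumerate}
\item[(S1)] The curve has tropicalization $\Gamma$ if and only if $\supp(f)$ contains all vertices of $\cP$.
\item[(S2)] Suppose that $\trop(x)$ lies in the open face of $\Gamma$ dual to a cell $F$, and that $\supp(f)$ meets $F$. Then the terms of $f(x)$ of least valuation are those indexed by $\supp(f)\cap F$.
\end{enumerate}

\begin{lem}\label{lem:integral}
Every curve in $|L|_\Gamma$ is integral and avoids the $T$-fixed points. In particular $|L|_\Gamma\subset U(K)$.
\end{lem}

\begin{proof}
Its equation $f$ has Newton polygon $\Delta$, so the curve contains no fixed point and no boundary divisor. Suppose that $f=f'f''$ as Laurent polynomials. Then $\Gamma$ is the sum of the weighted tropical curves of $f'$ and $f''$. On each edge of $\Gamma$, consider the fraction of the weight that comes from $f'$. By balancing, it is the same on the three edges at a trivalent vertex, and on opposite edges at a double point. It is therefore constant, since the parameterizing graph is connected. On an unbounded edge it is $0$ or $1$. So $f'$ or $f''$ is a monomial.
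\end{proof}

\section{Euler characteristics of semialgebraic sets}

\subsection{The motivic volume}

A subset of the $K$-points of a variety is \emph{semialgebraic} if it is locally a finite Boolean combination of sets $\{\val(h)\geq\val(h')\}$, with $h$ and $h'$ regular. By quantifier elimination, images of such sets under morphisms are semialgebraic. Hrushovski and Kazhdan \cite{HK} attach to each semialgebraic set $W$ a class $\Vol(W)\in K_0(\Var_\CC)$. We need only the following properties; see \cite[\S2]{Nic} or \cite[\S2.5]{NP} for this formulation.
\begin{enumerate}
\item[(V1)] The volume is additive, multiplicative, and invariant under bijections with semialgebraic graph.
\item[(V2)] For a smooth complex variety $Z$, we have $\Vol(Z(R))=[Z]$.
\item[(V3)] For a finite Boolean combination $P$ of rational polyhedra in $\RR^r$, the set $\trop^{-1}(P)\subset(K^\times)^r$ has volume $\chi'(P)(\LL-1)^r$. Here $\chi'$ is the additive invariant equal to $1$ on nonempty closed polyhedra.
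\end{enumerate}
Note that $\chi'$ is $-1$ on a bounded open interval and $0$ on an open half-line. So an open disc has volume $1$, while $R$ and $K$ have volume $\LL$. By definition, $\chi_{-y}(W)$ and $\eu(W)$ are the corresponding invariants of $\Vol(W)$. We have $\chi_{-y}(\LL)=y$, and $\eu$ is the value of $\chi_{-y}$ at $y=1$.

\subsection{Finite \'etale covers}

\begin{prop}\label{prop:cover}
Let $\pi\colon X'\to X$ be a finite \'etale morphism of $K$-varieties of degree $d$, and let $W\subset X(K)$ be semialgebraic. Then $\eu(\pi^{-1}W)=d\cdot\eu(W)$.
\end{prop}

\begin{proof}
The condition $\val(h)\geq\val(h')$ says that either $h=h'=0$, or $h'\neq0$ and $\val(h/h')\geq0$. By inclusion--exclusion and stratification, we may therefore assume that $X$ is smooth, connected and affine, and that $W$ is the set where finitely many regular functions $h_1,\dots,h_a$ take values in $R$.

\smallskip
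\emph{Step 1: a model.} We regard $X$, $\pi$ and the $h_j$ as defined over $\CC(\!(s)\!)$, for a suitable root $s$ of $t$, and put $R_0=\CC[\![s]\!]$. Embed $X$ in an affine space with $h_1,\dots,h_a$ as the first coordinates, and let $\cX$ be its closure in $\Aff^a_{R_0}\times\PP^{a'}_{R_0}$. Then $W=X(K)\cap\cX(R)$. This equality is preserved by proper modifications of $\cX$ that are isomorphisms over $X$. By resolution of singularities \cite{Hir,Tem}, we may assume that $\cX$ is regular and that $D=\cX\smallsetminus X$ is a strict normal crossings divisor. Let $\pi\colon\cX'\to\cX$ be the normalization of $\cX$ in $X'$. It is finite, so $\pi^{-1}W=X'(K)\cap\cX'(R)$.

For a subvariety $Z$ of the special fiber of $\cX'$, let $\Sigma_Z$ be the set of points of $\pi^{-1}W$ that reduce into $Z$. The special fiber of $\cX$ is partitioned by strata of $D$. Let $E$ be one of these, let $D_1,\dots,D_r$ be the components of $D$ containing it, and let $m_i\geq0$ be the order of $s$ along $D_i$. We claim that
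\begin{equation}\label{eq:stratum}
\eu(\Sigma_{\pi^{-1}E})=\begin{cases}d\,m_1\eu(E)&\text{if }r=1,\\0&\text{if }r>1.\end{cases}
\end{equation}
The proposition follows by summing over $E$ and comparing with the case $X'=X$.

\smallskip
\emph{Step 2: a monomial chart.} Let $p'\in\cX'$ be a closed point over $p\in E$. Choose regular parameters $x_1,\dots,x_r,w_1,\dots,w_k$ at $p$, with $x_i$ an equation for $D_i$. By Abhyankar's lemma \cite[XIII.5.3]{SGA1}, every connected finite \'etale cover of $\Spec\CC[\![x,w]\!][1/x_1\cdots x_r]$ is dominated by one obtained by taking roots of the $x_i$. Since $\cX'$ is normal and excellent, it follows that
\[
\widehat{\mathcal O}_{\cX',p'}=\CC[\![\Lambda_+]\!][\![w]\!],\qquad\Lambda_+=\Lambda\cap\QQ_{\geq0}^r,
\]
for a lattice $\ZZ^r\subset\Lambda\subset\QQ^r$, where $\mu\in\Lambda$ stands for the monomial $x^\mu$.

For $\mu\in\Lambda$, the $\QQ$-divisor $\sum\mu_i\pi^*D_i$ becomes the divisor of $x^\mu$ after completion at $p'$. It is therefore integral and principal near $p'$: by excellence prime divisors stay reduced under completion, and an ideal whose completion is principal is principal. Applying this to a basis of $\Lambda$, we get rational functions $z^\mu$ on $\cX'$, multiplicative in $\mu$, such that each $z^\mu/x^\mu$ is a unit of $\widehat{\mathcal O}_{\cX',p'}$.

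Write $(m_1,\dots,m_r)=m\nu$, with $\nu$ primitive in $\Lambda$ and $m>0$. Then $s=\theta z^{m\nu}$, where $\theta$ is a unit on an open neighborhood $\cV$ of $p'$. Let $\widetilde\cV\to\cV$ be the \'etale cover of degree $m$ given by $\omega^m=\theta$. Choose a homomorphism $c\colon\Lambda\to\ZZ$ with $c(\nu)=1$, and put $\zeta^\mu=\omega^{c(\mu)}z^\mu$. Then $\zeta^{m\nu}=s$. So, for $\cV$ small, we have an $R_0$-morphism
\[
(\zeta,w)\colon\widetilde\cV\longrightarrow\cU\times\Aff^k,\qquad\cU=\Spec R_0[\Lambda_+]/(\zeta^{m\nu}-s).
\]
At each point over $p'$, the induced map of completed local rings is an endomorphism of $\CC[\![\Lambda_+]\!][\![w]\!]$ that multiplies monomials by units. It is surjective on the cotangent space, hence an isomorphism. After shrinking $\cV$, we may thus assume that $(\zeta,w)$ is \'etale. We may also assume that the preimage of $X$ in $\widetilde\cV$ is the locus where all $\zeta^\mu$ are invertible, and that the preimage of $E$ is the fiber over the origin of the special fiber of $\cU$.

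\smallskip
\emph{Step 3: the volume in the chart.} Let $Z$ be open in $\cV\cap\pi^{-1}E$, and let $\widetilde Z$ be its preimage in $\widetilde\cV$. With its reduced structure, $\widetilde Z$ is \'etale over $\Aff^k_\CC$ via $w$. Fix a root $s^{1/m}\in R$. A point of $\Sigma_Z$ has $m$ lifts to $\widetilde\cV(R)$, and exactly one of them satisfies $\zeta^\nu=s^{1/m}$, because $c(\nu)=1$. Since $R$ is henselian, these lifts correspond bijectively to triples consisting of a point $\bar z\in\widetilde Z(\CC)$, a point of $R^k$ reducing to $w(\bar z)$, and a point of
\[
\Theta=\{\zeta\in\Hom(\Lambda,K^\times)\mid\zeta^\nu=s^{1/m},\ \val(\zeta^\mu)>0\text{ for }0\neq\mu\in\Lambda_+\}.
\]
Again by the henselian property, the first two data amount to a point of $\widetilde Z(R)$. We obtain a bijection $\Sigma_Z\to\widetilde Z(R)\times\Theta$. Its graph is semialgebraic, being described by equality of coordinates and of reductions.

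As $\nu$ is primitive, $\Theta$ is the preimage under $\trop$ of an open polyhedron, in a torus of dimension $r-1$. If $r>1$, then $\Vol(\Theta)$ is divisible by $\LL-1$, so $\eu(\Sigma_Z)=0$. If $r=1$, then $\Theta$ is a point, so $\eu(\Sigma_Z)=\eu(\widetilde Z)=m\eu(Z)$. In that case $\Lambda=\frac1e\ZZ$ and $m=em_1$, where $e$ is the ramification index of $\pi$, which is constant on $\cV\cap\pi^{-1}E$.

Finitely many charts cover $\pi^{-1}E$, and we combine them by inclusion--exclusion. For $r>1$ this gives zero. For $r=1$ it gives $m_1$ times the integral of $e$ over the complex variety $\pi^{-1}E$ with respect to Euler characteristic. The ramification indices over any point of $E$ add up to $d$, so this integral is $d\eu(E)$. This proves \eqref{eq:stratum}.
\end{proof}

\subsection{Integration along the fibers}

For a constructible function $\alpha\colon X(K)\to\ZZ$ and a semialgebraic set $W\subset X(K)$, put
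\[
\int_W\alpha=\sum_{j\in\ZZ}j\cdot\eu(W\cap\alpha^{-1}(j)).
\]
A morphism $\rho\colon H\to X$ induces a pushforward $\rho_*$ of constructible functions. It sends the indicator function of a subvariety $H'$ to $x\mapsto\eu(H'_x)$, the ordinary Euler characteristic of the fiber. This operation is compatible with composition, by the classical result over $\CC$ \cite{Mac}, since $K\cong\CC$ as a field.

\begin{cor}\label{cor:fubini}
For every constructible function $\alpha$ on $H$ and every semialgebraic set $W\subset X(K)$, we have $\int_{\rho^{-1}W}\alpha=\int_W\rho_*\alpha$.
\end{cor}

\begin{proof}
Both sides are additive for partitions of $H$ and $X$ into subvarieties, so we may assume that $H$ and $X$ are affine. The statement is stable under composition and trivial for closed immersions. It thus suffices to treat the projection $X\times\Aff^1\to X$, with $\alpha$ the indicator function of a reduced closed subvariety $H'$. After stratifying $X$, we may assume that $H'$ is either all of $X\times\Aff^1$ or finite \'etale of constant degree over $X$. In the first case, $\Vol(W\times K)=\LL\Vol(W)$. The second case is Proposition~\ref{prop:cover}.
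\end{proof}

\section{Unrefined multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
For a curve $C\in U(K)$, define integers $n_r(C)$ by
\[
\sum_{i\geq0}\eu(\Hilb^i(C))\,q^i=\sum_{r\geq0}n_r(C)\,q^r(1-q)^{2g-2r-2}.
\]
Pandharipande and Thomas showed that $n_\delta(C)=0$ if $C$ has geometric genus greater than $g-\delta$, and that $n_\delta(C)=1$ if $C$ is $\delta$-nodal; see \cite[Appendix~B.1]{PT} or \cite[Propositions~3.1 and 3.2]{KST}. By (G2), the function $C\mapsto n_\delta(C)$ on $U(K)$ is therefore the indicator function of the finite set of $\delta$-nodal curves.

Solving the displayed equation gives $n_\delta(C)=\sum_{i\leq\delta}c_i\eu(\Hilb^i(C))$, with integers $c_i$ that depend only on $g$ and $\delta$. The same integers solve \eqref{eq:defN} at $y=1$. By Lemma~\ref{lem:integral}, Corollary~\ref{cor:fubini} and (G2),
\[
N_\delta(\cC_\Gamma)\big|_{y=1}=\sum_{i\leq\delta}c_i\eu(\Hilb^i(\cC_\Gamma))=\int_{|L|_\Gamma}n_\delta=n(\Gamma).
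\]

The compactified Jacobian of $C$ has Euler characteristic $0$ if $C$ is not rational, and $1$ if $C$ is rational and nodal \cite[\S\S2--3]{Bea}. So for $\delta=g$, Corollary~\ref{cor:fubini} also gives $\eu(\cJ(\cC_\Gamma))=n(\Gamma)$. Integrating the same functions over $U$ gives the last assertion.
\end{proof}

\section{Refined multiplicities for $\delta\leq1$}

\subsection{The point conditions}

By (S2), passing through a point of $S$ is a linear condition on the $a_u$, with coefficients in $R$, whose reduction involves exactly the lattice points of the corresponding marked edge. The reduced equations are linearly independent, because any nonempty set of marked edges has a leaf, whose variable occurs in only one of their equations. Hence the solutions in $R^A$ form a direct summand $Q$ of rank $\delta+1$, and the reduction of $Q$ is the solution space of the reduced equations. For a marked edge of lattice length $1$, the reduced equation fixes the ratio of the two variables at a nonzero value.

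Suppose that $\delta=0$. By \eqref{eq:cogenus} and Pick's formula, $\cP$ is a unimodular triangulation, so $N(\Gamma)=1$. The $n$ marked edges form a spanning tree on $A$, so a generator of $Q$ has support $A$. By (S1), $|L|_\Gamma$ is a point, and $N_0(\cC_\Gamma)=1$. This proves Theorem~\ref{thm:refined} for $\delta=0$.

From now on $\delta=1$. The first two coefficients of \eqref{eq:defN} show that $N_1(\cC_\Gamma)=\chi_{-y}(\cN)$, where
\[
\cN=\Vol(\cC_\Gamma)+(g-1)(\LL+1)\Vol(|L|_\Gamma).
\]
By \eqref{eq:cogenus}, either $\cP$ has one parallelogram and every point of $A$ is a vertex, or $\cP$ is a triangulation and exactly one point $u_0\in A$ is not a vertex. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. By Pick's formula, $\Gamma$ has an exceptional closed face $\sigma$ as in the table below, and all faces outside $\sigma$ are dual to unimodular triangles or to edges of length $1$. Here $k$ is the number of edges leaving $\sigma$.
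\[
\begin{array}{l|c|c|c|c}
\sigma&\varepsilon&k&n(\Gamma)&yN(\Gamma)\\\hline
\text{double point, dual to a parallelogram of area }1&0&4&1&y\\
\text{vertex, dual to a triangle around }u_0&1&3&3&y^2+y+1\\
\text{edge, dual to a segment with midpoint }u_0&1&4&4&(y+1)^2
\end{array}
\]
In every row,
\begin{equation}\label{eq:BG}
yN(\Gamma)=\varepsilon(y-1)^2+n(\Gamma)\,y.
\end{equation}

\begin{lem}\label{lem:basis}
The module $Q$ has a basis $f_+,f_-$ whose supports $A_+,A_-$ are of one of the following types.
\begin{enumerate}
\item[(I)] If $\varepsilon=0$, then $A=A_+\sqcup A_-$, and both sets meet the parallelogram.
\item[(II)] If $\varepsilon=1$ and $u_0$ lies on no marked edge, then $A_+=A\smallsetminus\{u_0\}$ and $A_-=\{u_0\}$.
\item[(III)] If $u_0$ is the midpoint of a marked edge $[u_-,u_+]$, then $A_+\cup A_-=A$, $A_+\cap A_-=\{u_0\}$ and $u_\pm\in A_\pm$.
\end{enumerate}
\end{lem}

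\begin{proof}
It suffices to find such a basis for the solutions of the reduced equations. There are $n-1$ marked edges.

If $\varepsilon=0$, they form two trees whose vertex sets $A_\pm$ partition $A$, and each tree supports a solution. Suppose that one of the sets missed the parallelogram. Adding a small constant to $\phi$ on that set would preserve the subdivision $\cP$. It would also keep $\trop(S)$ on the curve, since the two ends of each marked edge change by the same amount. This contradicts the finiteness in (G1).

If $\varepsilon=1$, the marked edges form a spanning tree on $A\smallsetminus\{u_0\}$. In type II the variable $a_{u_0}$ occurs in no reduced equation, and the assertion follows. In type III, deleting $[u_-,u_+]$ leaves two trees. Take a nonzero solution on one of them, extend it by zero on the other, and use the equation of $[u_-,u_+]$ to determine $a_{u_0}$, which is nonzero.
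\end{proof}

The members of $|L|$ are the curves $f_++\lambda f_-=0$, for $\lambda\in\PP^1(K)$. Their support is $A_+$ on the open disc $B_+=\{\val(\lambda)>0\}$, and $A_-$ on the open disc $B_-=\{\val(1/\lambda)>0\}$. For $\val(\lambda)=0$ it contains all vertices of $\cP$. By (S1),
\begin{equation}\label{eq:base}
|L|_\Gamma=\begin{cases}|L|\smallsetminus(B_+\sqcup B_-),\text{ of volume }\LL-1,&\text{in types I and III},\\
|L|\smallsetminus B_-,\text{ of volume }\LL,&\text{in type II}.\end{cases}
\end{equation}

\subsection{An application of Hensel's lemma}

For $W\subset|L|$ and $\tau\subset\RR^2$, put
\[
\cC(W,\tau)=\{(f,x)\in W\times T(K)\mid f(x)=0,\ \trop(x)\in\tau\}.
\]

\begin{lem}\label{lem:hensel}
Let $\tau$ be a vertex or an open edge of $\Gamma$, dual to a cell $F$, and let $W\subset|L|$ be semialgebraic. Assume that $G=\supp(f)\cap F$ is independent of $f\in W$ and is the vertex set of a unimodular simplex. Then
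\[
\Vol\cC(W,\tau)=\Vol(W)\cdot\begin{cases}0&\text{if }\#G=1,\\\chi'(\tau)(\LL-1)&\text{if }\#G=2,\\\LL-2&\text{if }\#G=3.\end{cases}
\]
\end{lem}

\begin{proof}
If $\#G=1$, then one term of $f(x)$ dominates by (S2), and the set is empty. Otherwise, divide $f$ by one of the terms indexed by $G$. After a monomial change of coordinates and a rescaling by powers of $t$, we have $\val(x_1)=0$ over $\tau$, and $f$ is equal to
\[
1+bx_1\qquad\text{or}\qquad1+bx_1+cx_2
\]
up to terms of positive valuation. Here $b,c\in R^\times$ are ratios of coefficients of $f$. In the second case $\tau$ is the origin.

Fix $f$ and $x_2$, and apply Hensel's lemma in the variable $x_1$. In the first case there is exactly one root $x_1\in R^\times$. Forgetting $x_1$ then identifies $\cC(W,\tau)$ with $W\times\{x_2\mid(0,\val(x_2))\in\tau\}$, and (V3) applies. In the second case there is one such root if $1+cx_2$ is a unit, and none otherwise. So $(f,x)\mapsto(f,-cx_2)$ identifies $\cC(W,\tau)$ with the product of $W$ and the complement in $R^\times$ of the open unit disc around $1$. This complement has volume $\LL-2$.
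\end{proof}

\subsection{The contribution of the ordinary faces}

Suppose that outside $\sigma$ the curve $\Gamma$ has $V$ vertices, $E$ bounded edges and $E_\infty$ unbounded edges. By (S1), Lemma~\ref{lem:hensel} applies to each of these faces with $W=|L|_\Gamma$. The resulting factors are $\LL-2$, $1-\LL$ and $0$, respectively.

Each curve in $|L|_\Gamma$ also has $E_\infty$ points on the toric boundary. The boundary edges of $\cP$ have length $1$, so the points on any one boundary divisor have distinct valuations, which do not depend on the curve. These points therefore form $E_\infty$ copies of $|L|_\Gamma$. Thus
\[
\Vol(\cC_\Gamma)=\Vol\cC(|L|_\Gamma,\sigma)+\Vol(|L|_\Gamma)\bigl(V(\LL-2)+E(1-\LL)+E_\infty\bigr).
\]
Counting half-edges gives $3V+k=2E+E_\infty$. Contracting $\sigma$ to a point gives a connected graph with $V+1$ vertices, $E$ bounded edges and first Betti number $g-\varepsilon$, so $V-E=\varepsilon-g$. Hence the expression in parentheses is
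\[
(V-E)(\LL+1)+(2E+E_\infty-3V)=(\varepsilon-g)(\LL+1)+k,
\]
and
\begin{equation}\label{eq:local}
\cN=\Vol\cC(|L|_\Gamma,\sigma)+\Vol(|L|_\Gamma)\bigl(k+(\varepsilon-1)(\LL+1)\bigr).
\end{equation}

\subsection{The contribution of the exceptional face}

Let $\beta$ be the number of base points of $|L|$ in $\trop^{-1}(\sigma)$. It is finite, because $|L|_\Gamma$ contains two distinct integral curves. Every other point of $\trop^{-1}(\sigma)$ lies on exactly one member of the pencil, and a base point lies on a $\PP^1$ of members. Since $\sigma$ is a closed polyhedron, (V3) gives
\begin{equation}\label{eq:blowup}
\Vol\cC(|L|,\sigma)=(\LL-1)^2+\beta\LL.
\end{equation}

To pass from $|L|$ to $|L|_\Gamma$, we subtract the sum $\Omega$ of the volumes $\Vol\cC(B,\sigma)$, where $B$ runs over the discs removed in \eqref{eq:base}. Each disc has volume $1$, and Lemma~\ref{lem:hensel} applies to it on every open face of $\sigma$.

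In type I, the sets $A_\pm$ split the four vertices of the parallelogram as $3+1$ or as $2+2$. So $\Omega$ is $\LL-2$ or $2\LL-2$.

In type II, we have $G=\{u_0\}$ on $B_-$, so $\Omega=0$.

In type III, we have $G=\{u_0,u_\pm\}$ on the interior of $\sigma$, so each disc contributes $1-\LL$ there. At an endpoint of $\sigma$, the third vertex of the dual triangle belongs to exactly one of $A_+$ and $A_-$. So one disc contributes $\LL-2$, and the other $\LL-1$. Hence $\Omega=2(1-\LL)+2(2\LL-3)=2\LL-4$.

Substituting in \eqref{eq:local} and using \eqref{eq:base} and \eqref{eq:blowup}, we find
\begin{equation}\label{eq:result}
\cN=\begin{cases}(\beta+1)\LL\ \text{ or }\ \beta\LL&\text{in type I},\\(\LL-1)^2+(\beta+k)\LL&\text{in type II},\\(\LL-1)^2+(\beta+2)\LL&\text{in type III}.\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:refined}}

By \eqref{eq:result}, we have $\cN=\varepsilon(\LL-1)^2+j\LL$ for some integer $j$. Taking Euler characteristics and applying Theorem~\ref{thm:euler} gives $j=n(\Gamma)$. Therefore
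\[
\cN=\varepsilon(\LL-1)^2+n(\Gamma)\,\LL\qquad\text{in }K_0(\Var_\CC),
\]
and \eqref{eq:BG} yields $N_1(\cC_\Gamma)=yN(\Gamma)$.

If $g=1$, then $\cN=\Vol(\cC_\Gamma)$. Moreover $S$ has at least two points, so one of them lies over an edge of weight $1$. By (S2), every curve in $|L|_\Gamma$ is smooth at that point. A family of integral curves of arithmetic genus $1$ with a section in the smooth locus is isomorphic to its compactified Jacobian, via the Abel map \cite[\S8]{AK}. So $\cJ(\cC_\Gamma)\cong\cC_\Gamma$, which gives the last assertion. \qed

\begin{rem}\label{rem:singular}
In type III, the initial forms of $f_+$ and $f_-$ along the interior of $\sigma$ have a common root, imposed by the marked point. After rescaling, the initial degeneration of $\cC$ there is $(x_1-1)(1-\lambda/x_1)=0$, which is singular at $x_1=\lambda=1$. In \S5.3 of the arXiv version of \cite{NPS}, this degeneration is treated as smooth. The value of $\chi_{-y}(\cC_\Gamma)$ stated there is nevertheless correct, as the proof above shows.
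\end{rem}

\begin{rem}
Theorem~\ref{thm:refined} requires more genericity than (G1) alone. Let
\[
f=x_1+x_1^{-1}-2+t(x_2+x_2^{-1}-2),
\]
let $\Delta$ be its Newton polygon, and let $\Gamma$ be its tropical curve, which has an edge $\sigma$ of weight $2$. Let $S$ consist of the node $(1,1)$ of the curve $f=0$ and two further points of this curve, lying over unbounded edges at opposite ends of $\sigma$. Then (G1) holds, we are in type III, and the derivation of \eqref{eq:result} applies. The base locus has length $4$ and $(1,1)$ counts twice in it, so $\beta=1$. Hence $\cN=\LL^2+\LL+1$ rather than $(\LL+1)^2$. Here $\trop(1,1)$ is the midpoint of $\sigma$, and this is one of the hyperplane conditions that general position must exclude.
\end{rem}

\end{document}
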